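\documentclass[11pt,a4paper,english,prd,aps,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hth}{\mathcal{H}_{\rm th}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{The vacuum state of a diamond in Klein geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diamond temperature has been proposed for scalar fields in Klein geometry, on the basis of a formal path integral over a wedge. We determine the vacuum state of the diamond itself, for a free scalar field in any flat space with $p\geq2$ times and $q\geq1$ space directions. For every mass, the algebra of the diamond is the product of a type I factor, on which the vacuum is pure, and an explicit algebra of partial waves. For a massless field with $q\geq2$, the latter is a type III$_1$ factor whose modular group is the conformal flow of the diamond. This gives the temperature $2/(\pi\mathcal T)$ for a static observer of lifetime $\mathcal T$, and $(a/2\pi)\coth(a\mathcal T/4)$ for acceleration $a$. For $q=1$ the vacuum of the diamond is pure, and it is always pure on the wedge used earlier. Among ideal hyperbolic metamaterials, a diamond temperature exists exactly when the isofrequency surface has one sheet.
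\end{abstract}

\maketitle

\section{Introduction}

Optical media give access to geometries that spacetime does not provide. In a hyperbolic metamaterial, the extraordinary wave can obey a wave equation with two times and two space directions \cite{SN}, which is the Klein signature. Such media have also been proposed as a setting for the Unruh effect \cite{Smolyaninov}. It is therefore natural to ask which thermal properties of the vacuum survive a change of signature.

In Minkowski space these properties are theorems. On a Rindler wedge the vacuum satisfies the Kubo--Martin--Schwinger (KMS) condition for boosts \cite{BW}, which gives the Unruh temperature $a/2\pi$ \cite{Unruh}. For a massless field on a diamond, it satisfies the KMS condition for a conformal flow \cite{HL,LM}. Martinetti and Rovelli \cite{MR} deduced the temperature $T_D=2/(\pi\mathcal T)$ of a static observer with lifetime $\mathcal T$.

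Santos, Brito and Filgueiras \cite{SBF} proposed the same value in Klein geometry. Adapting the method of \cite{UW}, they restricted the action to the wedge $x>|t|$ in the plane of the two times, and read the inverse temperature from the opening angle. Their argument constructs no state, and it reaches the diamond only by appeal to a conformal map. Propagators and reduction formulas with several times were later obtained in \cite{CHM}. Classically, the Cauchy problem is well posed for the modes of real frequency \cite{CW}, and in even dimension the massless solutions carry a unitary representation of the conformal group \cite{KO}. To our knowledge, no KMS property has been established for a diamond with more than one time. The Lorentzian theorems do not apply, because the sign of the frequency is no longer invariant under boosts.

In this paper we compute the algebra of all observables in the diamond $\DD$ and the vacuum state on it. We find
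\begin{equation}\label{main}
\mathcal A(\DD)=B(\FF_0)\,\bar\otimes\,\mathcal R_{\rm th},\qquad \Omega=\Omega_0\otimes\Omega_{\rm th}.
\end{equation}
The first factor consists of all bounded operators on a Fock space $\FF_0$ and has no Lorentzian counterpart. For a massless field, the vacuum on the second factor is exactly thermal for the conformal flow, and the static observer has the temperature $T_D$. This factor is present if and only if there are at least two space directions. In Klein geometry we thus prove the value proposed in \cite{SBF}, identify the modes that carry it, and extend it to accelerated observers. We also show that the wedge of \cite{SBF} cannot be its origin.

Two known ingredients are central. One is Holmgren's uniqueness theorem, used for ultrahyperbolic equations in \cite{CW}. The other is the discrete spectrum of the Weil representation, due to Strichartz, Rallis and Schiffmann, and Howe \cite{RS}. The new step is to show that this spectrum consists of exactly the modes that are entangled across the diamond. We then treat each partial wave by methods familiar from Minkowski and anti-de Sitter space \cite{HKLL,Arzano,HV}.

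Section II defines the vacuum and treats wedges. Section III derives (\ref{main}) and the temperature. Section IV applies the result to metamaterials, and Section V concludes. We set $c=\hbar=k_B=1$.

\section{The vacuum, the KMS condition and the Unruh effect}

Let $p\geq2$, $q\geq1$ and $N=p+q-1$. We write points as $X=(t,\mathbf x)$, with $\mathbf x=(x,y)\in\R^{p-1}\times\R^q$ and $ds^2=-dt^2-dx^2+dy^2$. Klein geometry is the case $p=q=2$. A real scalar field of mass $m\geq0$ obeys
\begin{equation}\label{KG}
(\partial_t^2+A+m^2)\phi=0,\qquad A=\nabla_x^2-\nabla_y^2 .
\end{equation}
We put $Q(\mathbf x)=|y|^2-|x|^2$, so that $A$ acts in momentum space as $Q(\mathbf k)$.

By the Bochner--Schwartz theorem, the two-point function of any translation invariant state is the Fourier transform of a positive measure. Equation (\ref{KG}) confines this measure to the real mass shell, so exponentially growing modes cannot contribute. We give the modes of real nonzero frequency their canonical normalization, and place them in the ground state for $t$. In a metamaterial, $t$ is the laboratory time.

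The one-particle space $\HH$ therefore consists of the functions in $L^2(\R^N)$ whose Fourier transform lives on $Q(\mathbf k)+m^2>0$. Let $P$ project onto it, and let $\omega=(A+m^2)^{1/2}$ on $\HH$. For a real test function $F$ we set
\begin{equation}\label{kappa}
\kappa F=(2\omega)^{-1/2}\int dt\,e^{i\omega t}PF(t,\cdot),\qquad
\phi(F)=\mathsf a(\kappa F)+\mathsf a^\dagger(\kappa F).
\end{equation}
The vector $\kappa F$ lies in $\HH$ because $1/\omega(\mathbf k)$ is locally integrable and tempered. The field acts on the Fock space $\FF(\HH)$, with vacuum $\Omega$. Its symmetrized two-point function is $\pi\delta(k^2+m^2)$ in momentum space. This is the real part of the Feynman propagator $-i/(k^2+m^2-i0)$ given by the path integral.

For a closed real subspace $K$ of a one-particle space, let $\mathcal R(K)$ be the von Neumann algebra generated by the operators $W(\psi)=\exp i[\mathsf a(\psi)+\mathsf a^\dagger(\psi)]$, $\psi\in K$. The algebra of an open region $O$ is $\mathcal A(O)=\mathcal R(K(O))$, where $K(O)$ is the closure of $\kappa\,C_c^\infty(O,\R)$.

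Each $\psi\in\HH$ defines a tempered solution of (\ref{KG}) by $u_\psi(F)={\rm Re}\langle\psi,\kappa F\rangle$. Its positive frequency part determines $\psi$. The orthogonal complement of $K(O)$ for ${\rm Re}\langle\cdot,\cdot\rangle$ is the set of $\psi$ with $u_\psi=0$ on $O$. We shall use four standard tools.

\emph{(a) Splitting.} Suppose that every $\psi$ with $u_\psi=0$ on $O$ lies in a closed complex subspace $\HH_1$, with projection $P_1$. Taking complements shows that $K(O)$ contains $\HH_0=\HH\ominus\HH_1$. Hence $K(O)=\HH_0\oplus K_1$, where $K_1$ is the closure of $P_1\kappa\,C_c^\infty(O,\R)$. Since the Fock representation is irreducible,
\begin{equation}\label{split}
\mathcal A(O)=B(\FF(\HH_0))\,\bar\otimes\,\mathcal R(K_1),\qquad\Omega=\Omega_0\otimes\Omega_1 .
\end{equation}

\emph{(b) Unique continuation} \cite[Theorem 8.6.8]{Hormander}. Let $O_1\subset O_2$ be open and convex, and suppose that every characteristic hyperplane meeting $O_2$ also meets $O_1$. Then a distributional solution that vanishes on $O_1$ vanishes on $O_2$. The characteristic hyperplanes of (\ref{KG}) are
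\begin{equation}\label{char}
n_0t+n_x\cdot x+n_y\cdot y={\rm const},\qquad n_0^2+|n_x|^2=|n_y|^2\neq0 .
\end{equation}

\emph{(c) Analyticity.} A tempered distribution whose Fourier transform is supported in a half-line, or in a forward light cone, is the boundary value of an analytic function. If it vanishes on a nonempty open set, it is zero.

\emph{(d) KMS criterion.} Let $K_1+iK_1$ be dense in $\HH_1\neq0$, and let $U(s)$ be a continuous unitary group preserving $K_1$. Take $\psi,\chi$ in a dense invariant subspace of $K_1$, and put $G(s)=\langle\psi,U(s)\chi\rangle$. Suppose that every such $G$ extends to a bounded continuous function on $0\leq{\rm Im}\,s\leq2\pi$, analytic inside, with
\begin{equation}\label{KMS}
G(s+2\pi i)=\overline{G(s)},\qquad s\in\R .
\end{equation}
Let $\hat U$ be the second quantization of $U$. The formula
\[
\langle\Omega_1,W(\psi)W(U(s)\chi)\Omega_1\rangle=e^{-\|\psi\|^2/2-\|\chi\|^2/2-G(s)}
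\]
gives the KMS condition for $\sigma_s={\rm Ad}\,\hat U(s)$, at inverse temperature $2\pi$, on Weyl operators. The condition extends to $\mathcal R(K_1)$. The cyclic vector $\Omega_1$ is then separating, and its modular group is $\Delta^{is}=\hat U(-2\pi s)$ \cite[Section 5.3.1]{BR}.

Suppose also that $U$ has purely absolutely continuous spectrum $\R$. Then the only $\hat U$-invariant vectors are multiples of $\Omega_1$, so the only $\sigma$-invariant elements of $\mathcal R(K_1)$ are scalars. Thus $\mathcal R(K_1)$ is a factor, and its Connes invariant equals the spectrum $[0,\infty)$ of $\Delta$. It is therefore of type III$_1$ \cite{Connes}.

When (a) and (d) both apply, the support of the vacuum state in $\mathcal A(O)$ is $|\Omega_0\rangle\langle\Omega_0|\otimes1$. Compressing $\mathcal A(O)$ by this projection gives $\mathcal R(K_1)$. So the thermal factor and its flow are determined by $\mathcal A(O)$ and $\Omega$ alone.

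We first consider the wedge $\mathcal M=\{x_1>|t|\}$ of \cite{SBF}. It places no restriction on $y$, and $n_y\neq0$ in (\ref{char}). Hence every characteristic hyperplane meets $\mathcal M$. By (b), $u_\psi=0$ on $\mathcal M$ implies $\psi=0$. By (a), $\mathcal A(\mathcal M)=B(\FF(\HH))$. The vacuum is not separating for this algebra, so it is not a KMS state at positive temperature for any flow.

The formal argument of \cite{SBF} does not conflict with this conclusion. It uses the substitution $x=r\cosh a\tau$, $t=Cr\sinh a\tau$ with $C=\coth(\pi/4)$. That substitution produces the kinetic term $C(\partial_t\phi)^2-C^{-1}(\partial_x\phi)^2$, which differs from the inertial one.

We next consider the Rindler wedge $\mathcal W=\{y_1>|t|\}$. Let $k_1$ be the momentum conjugate to $y_1$, and denote the other components by $\mathbf k_\perp$. Then $\omega^2=k_1^2+\mu^2(\mathbf k_\perp)$, where $\mu^2$ may be negative. We split $\HH=\HH_-\oplus\HH_+$ according to the sign of $\mu^2$.

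Suppose that $u_\psi=0$ on $\mathcal W$. Take a real $f(t)\in C_c^\infty$, and a real Schwartz function $\chi(\mathbf x_\perp)$ with Fourier support in $\mu^2\leq-\delta^2<0$. The distribution $g(y_1)\mapsto u_\psi(fg\chi)$ vanishes for large positive $y_1$. Its Fourier transform vanishes for $|k_1|<\delta$, because $\omega^2>0$. By (c), applied to that transform, it is zero. Varying $f$, $\chi$ and $\delta$ gives $\psi\in\HH_+$, so (a) applies with $\HH_1=\HH_+$.

On $\HH_+$ we put $k_1=\mu\sinh\vartheta$. Up to a constant, $P_1\kappa F$ becomes the element
\[
F^\sharp(\vartheta,\mathbf k_\perp)=\int dX\,F(X)\,e^{i\mu(t\cosh\vartheta-y_1\sinh\vartheta)-i\mathbf k_\perp\cdot\mathbf x_\perp}
\]
of $L^2(d\vartheta\,d\mathbf k_\perp)$. Boosts act by $U(s)F^\sharp(\vartheta)=F^\sharp(\vartheta-s)$. For $F\in C_c^\infty(\mathcal W,\R)$, the exponential has modulus at most one on the strip $-\pi\leq{\rm Im}\,\vartheta\leq0$. Integration by parts bounds $F^\sharp$ there by $C_n(1+\mu e^{|{\rm Re}\,\vartheta|}+|\mathbf k_\perp|)^{-n}$ for every $n$. This bound is square integrable for large $n$, since $\log\mu$ is locally integrable. Moreover,
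\[
F^\sharp(\vartheta-i\pi,\mathbf k_\perp)=\overline{F^\sharp(\vartheta,-\mathbf k_\perp)} .
\]
Hence $G(s+i\lambda)=\langle U(i\lambda/2)\psi,U(s+i\lambda/2)\chi\rangle$ is the continuation required in (\ref{KMS}). Finally, $K_1+iK_1$ is dense by (c) in the variables $(t,y_1)$, since $\omega\geq|k_1|$ on $\HH_+$. We have proved the following.

\begin{theorem}\label{wedges}
Let $m\geq0$. The wedge $\mathcal M$ generates all bounded operators, and the vacuum is pure on it. The algebra of $\mathcal W$ has the form (\ref{split}) with $\HH_1=\HH_+$. If $q\geq2$ or $m>0$, its second factor is of type III$_1$, and the vacuum on that factor is KMS for boosts at inverse temperature $2\pi$. On the orbit of acceleration $a$ the temperature is $a/2\pi$.
\end{theorem}

\section{The temperature of a Kleinian diamond}

Consider a static observer at $\mathbf x=0$ who lives from $t=-\ell$ to $t=\ell$. As in \cite{MR,SBF}, the diamond consists of the events in the future cone of the first endpoint and in the past cone of the second:
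\begin{equation}\label{diamond}
\DD=\{(t,\mathbf x):\ |t|<\ell,\ \ Q(\mathbf x)<(\ell-|t|)^2\}.
\end{equation}
At each of these times it contains the whole cone $Q<0$. Outside that cone we write $\mathbf x=\rho\theta$, with $\rho=\sqrt Q$ and $\theta\in\Sigma=\{Q=1\}$. The measure on $\Sigma$ is defined by $d^N\mathbf x=\rho^{N-1}d\rho\,d\theta$.

\medskip\noindent\emph{The modes that avoid the cone.} We define
\begin{equation}\label{Hth}
\Hth=\{\psi\in L^2(\R^N):\ e^{isA}\psi=0\ \text{on}\ \{Q<0\}\ \text{for all}\ s\in\R\}.
\end{equation}
To compute this space, put $\Lambda=\mathbf x\cdot\nabla+N/2$. The relations
\[
[A,Q]=-4\Lambda,\qquad[\Lambda,Q]=2Q,\qquad[\Lambda,A]=-2A
\]
integrate to the Weil representation of the covering group of $SL(2,\R)$. The compact generator $L=(A+Q)/2$ is a difference of oscillator Hamiltonians, so its spectrum lies in $\frac12\mathbb Z$. The operator $L_-=(Q-A)/4+\Lambda/2$ lowers $L$ by two.

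The subspace $L^2(\{Q>0\})$ is invariant under $e^{isQ}$ and $e^{s\Lambda}$. It is also invariant under the center, which acts by phases and by $\mathbf x\to-\mathbf x$. By the Bruhat decomposition, the products $z\,e^{is_1Q}e^{s_2\Lambda}e^{is_3A}$ with $z$ central are dense in the group. Thus $\psi\in\Hth$ exactly when its whole orbit lies in $L^2(\{Q>0\})$. In other words, $\Hth$ is the largest subrepresentation on which $Q\geq0$.

Since $A$ is conjugate to $Q$ in the group, $L\geq0$ on $\Hth$. Splitting off lowest eigenvectors of $L$ in turn shows that $\Hth$ is a direct sum of lowest weight representations.

To list these, we expand in spherical harmonics of degree $j_y$ in $y$ and $j_x$ in $x$. In one dimension the only degrees are $0$ and $1$. Each pair of harmonics carries the tensor product of a representation of lowest weight $b_y=j_y+q/2$ and one of highest weight $-b_x$, where $b_x=j_x+(p-1)/2$. The lowest weight subrepresentations of this product are known \cite{Repka}, \cite[Theorem 2.2]{GK}. They have the weights $b_y-b_x-2n>1$, with $n=0,1,\dots$, and each occurs once. Writing the weight as $\nu+1$, we obtain
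\begin{equation}\label{nu}
\nu=j_y-j_x-2n+\frac{q-p-1}{2}>0 .
\end{equation}
In particular $\nu\in\{\frac12,1,\frac32,\dots\}$. We label these subrepresentations by $\alpha$.

The representation of lowest weight $\nu+1$ has a standard model on $L^2(\R_+,d\rho)$, namely a partial wave of the Euclidean Laplacian in two or three dimensions. In this model $Q=\rho^2$, and $A$ becomes $k^2$ under the unitary Hankel transform
\begin{equation}\label{Hankel}
g\longmapsto\int_0^\infty d\rho\,\sqrt{k\rho}\,J_\nu(k\rho)\,g(\rho).
\end{equation}
The lowest weight vector is $e_\nu=\rho^{\nu+1/2}e^{-\rho^2/2}$. Since $Q\geq0$ in the model, all the subrepresentations (\ref{nu}) do lie in $\Hth$. Since $A$ is positive with no kernel, $\Hth\subset\HH$ for every mass.

A lowest weight vector $v\in L^2(\R^N)$ satisfies $(Q+\Lambda)v=(L+2L_-)v=(\nu+1)v$. So $e^{Q/2}v$ is homogeneous, and $v=\rho^{-(N-1)/2}e_\nu(\rho)Y(\theta)$ with $Y\in L^2(\Sigma)$. The equations for $v$ are real, so these vectors can be chosen real. The intertwiner from the model commutes with functions of $Q$, and such functions generate the model from $e_\nu$. Therefore
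\begin{equation}\label{modes}
\Hth=\bigoplus_\alpha\left\{\rho^{-(N-1)/2}g(\rho)\,Y_\alpha(\theta):\ g\in L^2(\R_+)\right\}.
\end{equation}
The $Y_\alpha$ are real and orthonormal, and (\ref{Hankel}) with $\nu=\nu_\alpha$ diagonalizes $A$ on each summand.

If $q=1$, then $j_y\leq1$ and (\ref{nu}) has no solution, so $\Hth=0$. If $q\geq2$, it has infinitely many. In Klein geometry, each angular momentum $\pm j_y$ in the $y$ plane gives $\nu=\frac12,\frac32,\dots,j_y-\frac12$ once.

\medskip\noindent\emph{The algebra of the diamond.} Suppose that $u_\psi=0$ on $\DD$. We show that $\psi\in\Hth$.

For a unit vector $e\in\R^{p-1}$, let $C_e=\{e\cdot x>|y|\}$. These convex cones cover $\{Q<0\}$. We apply (b) to $O_1=(-\ell,\ell)\times C_e\subset\DD$ and $O_2=\R\times C_e$. A hyperplane (\ref{char}) with $n_0=0$ meets $O_1$ whenever it meets $O_2$. If $n_0\neq0$, then $|n_y|>|n_x|$. For small $\epsilon>0$, the form $n_x\cdot x+n_y\cdot y$ then has opposite signs at the two points $(e,\pm(1-\epsilon)n_y/|n_y|)$ of $C_e$. It therefore takes every real value on $C_e$, and the hyperplane meets $O_1$ at $t=0$. We conclude that $u_\psi$ vanishes on $\{Q<0\}$ at all times.

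Now take a real $g\in C_c^\infty(\{Q<0\})$. The formula
\[
\zeta(S)=\langle\psi,1_S(\omega)(2\omega)^{-1/2}Pg\rangle
\]
defines a finite complex measure on $(0,\infty)$. We have just shown that ${\rm Re}\int e^{i\omega t}d\zeta(\omega)=0$ for all $t$. The integral and its conjugate have disjoint frequencies, so $\zeta=0$. Integrating $\sqrt{2\omega}\,e^{-is(\omega^2-m^2)}$ against $\zeta$ gives $\langle e^{isA}\psi,g\rangle=0$. Hence $\psi\in\Hth$, and (a) applies with $\HH_1=\Hth$.

It remains to find $K_1$. For $F$ supported in $\DD$, the partial waves
\[
F_\alpha(t,\rho)=\rho^{(N-1)/2}\int_\Sigma d\theta\,Y_\alpha(\theta)F(t,\rho\theta)
\]
are supported in the triangle $\triangle=\{\rho>0,\ |t|+\rho<\ell\}$. By (\ref{modes}), $P_1\kappa F$ has the components $\kappa_{\nu_\alpha}F_\alpha$, where
\begin{equation}\label{partial}
(\kappa_\nu f)(k)=\frac1{\sqrt{2\omega}}\int_\triangle dt\,d\rho\;e^{i\omega t}\sqrt{k\rho}\,J_\nu(k\rho)f(t,\rho),\qquad\omega=\sqrt{k^2+m^2}.
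\end{equation}
The maps $\kappa_\nu:L^2(\triangle)\to L^2(\R_+)$ are bounded uniformly in $\nu$. Indeed, by unitarity of (\ref{Hankel}), the part with $k\geq1$ has norm at most $\sqrt{2\ell}\,\|f\|$. For $k\leq1$, the bounds $|J_\nu|\leq1$ and $k\leq\omega$ give $|\kappa_\nu f(k)|\leq\ell^{3/2}\|f\|$.

The map $F\mapsto(F_\alpha)$ is a bounded surjection from $L^2(\DD,\R)$ onto $\bigoplus_\alpha L^2(\triangle,\R)$, and test functions are dense in $L^2(\DD,\R)$. Therefore
\begin{equation}\label{K1}
K_1=\bigoplus_\alpha K_{\nu_\alpha},\qquad K_\nu=\overline{\kappa_\nu\,C_c^\infty(\triangle,\R)} .
\end{equation}
For the diamond of four-dimensional Minkowski space, the same calculation with ordinary spherical harmonics gives $2j+1$ copies of each $K_{j+1/2}$, $j\geq0$. In Klein geometry the same spaces occur, each infinitely often. We have proved the following.

\begin{theorem}\label{factor}
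For every $m\geq0$, equation (\ref{main}) holds with $\FF_0=\FF(\HH\ominus\Hth)$ and $\mathcal R_{\rm th}=\mathcal R(\bigoplus_\alpha K_{\nu_\alpha})$. If $q=1$, the diamond generates all bounded operators and its vacuum state is pure. If $p=q=2$, the pair $(\mathcal R_{\rm th},\Omega_{\rm th})$ is unitarily equivalent to the algebra and vacuum of countably many independent fields of mass $m$ in the Minkowski diamond of the same lifetime.
\end{theorem}

\noindent\emph{The modular flow.} From now on $m=0$ and $q\geq2$. We fix a partial wave, and put $h=\nu+\frac12\geq1$ and $I=(-\ell,\ell)$. For $f\in C_c^\infty(I)$ we define
\[
(\iota_hf)(\omega)=\omega^{h-1/2}\int d\tau\,e^{i\omega\tau}f(\tau).
\]
Let $\tau_\pm=t\pm\rho$. Poisson's integral for $J_\nu$ reads
\[
\sqrt{\rho/2}\;J_\nu(\omega\rho)\,e^{i\omega t}=\omega^{h-1/2}\int_{\tau_-}^{\tau_+}d\tau\,B_h\,e^{i\omega\tau},
\]
where
\begin{equation}\label{kernel}
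B_h(\tau_-,\tau_+;\tau)=\frac{1}{2^h\sqrt\pi\,\Gamma(h)}\left[\frac{2(\tau_+-\tau)(\tau-\tau_-)}{\tau_+-\tau_-}\right]^{h-1}.
\end{equation}
This is the smearing kernel of \cite{HKLL}. Inserting it in (\ref{partial}) shows that $\kappa_\nu C_c^\infty(\triangle,\R)\subset\iota_hC_c^\infty(I,\R)$. The resulting function of $\tau$ is smooth because the kernel acts by convolution in $t$.

Conversely, take $g_\epsilon\geq0$ in $C_c^\infty(0,\epsilon)$ with $\int\rho^hg_\epsilon\,d\rho=2^h\Gamma(\nu+1)$. We have
\begin{equation}\label{Jbound}
|J_\nu(z)|\leq(z/2)^\nu/\Gamma(\nu+1),
\end{equation}
and the ratio of the two sides tends to one as $z\to0$. By dominated convergence, $\kappa_\nu(fg_\epsilon)\to\iota_hf$. So $K_\nu$ is the closure of $\iota_hC_c^\infty(I,\R)$. By (c), $K_\nu+iK_\nu$ is dense in $L^2(\R_+)$.

It follows that $\mathcal R_{\rm th}$ is generated by the fields $O_\alpha(f)=\mathsf a(\iota_hf)+\mathsf a^\dagger(\iota_hf)$, one for each partial wave. They depend only on the observer's time $\tau\in I$, and
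\[
\langle O_\alpha(\tau)O_{\alpha'}(\tau')\rangle=\delta_{\alpha\alpha'}\,\Gamma(2h)\,[i(\tau-\tau'-i0)]^{-2h}.
\]
We now set $\tau=\ell\tanh(\eta/2)$ and $\tilde O_\alpha(\eta)=\dot\tau^hO_\alpha(\tau)$, where $\dot\tau=d\tau/d\eta$. This change of variable is analytic and increasing, so it preserves the $i0$ prescription. Using $\tau-\tau'=2\sqrt{\dot\tau\dot\tau'}\sinh\frac{\eta-\eta'}2$, we find
\begin{equation}\label{twopoint}
\langle\tilde O_\alpha(\eta)\tilde O_\alpha(\eta')\rangle
=\frac{\Gamma(2h)}{\left[2i\sinh\frac{\eta-\eta'-i0}{2}\right]^{2h}}
=\int_{-\infty}^\infty dE\,w_h(E)\,e^{-iE(\eta-\eta')},
\end{equation}
with
\begin{equation}\label{weight}
w_h(E)=\frac{e^{\pi E}}{2\pi}\,|\Gamma(h+iE)|^2,\qquad w_h(-E)=e^{-2\pi E}w_h(E).
\end{equation}
For the second equality in (\ref{twopoint}), invert Euler's beta integral
\[
\int dz\,e^{iEz}\left(2\cosh\tfrac z2\right)^{-2h}=\frac{|\Gamma(h+iE)|^2}{\Gamma(2h)}
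\]
and continue to $z=\eta-\eta'+i\pi-i0$.

Put $\check f(E)=\int d\eta\,e^{iE\eta}\dot\tau^{1-h}f(\tau)$. By (\ref{twopoint}), the map $\iota_hf\mapsto\check f$ extends to an isometry from $L^2(\R_+)$ into $L^2(\R,w_hdE)$. It is onto, because the $\check f$ are dense in Schwartz space and $w_h$ is polynomially bounded.

Let $U(s)$ be multiplication by $e^{isE}$. It translates $\eta$, so it preserves $\iota_hC_c^\infty(I,\R)$. Its spectrum is $\R$ and is purely absolutely continuous. For real $f_1,f_2$,
\[
G(s)=\int dE\,w_h(E)\,\overline{\check f_1(E)}\,\check f_2(E)\,e^{isE}.
\]
On the strip $0\leq{\rm Im}\,s\leq2\pi$ we have $|w_h(E)e^{isE}|\leq w_h(E)+w_h(-E)$, so $G$ has the required continuation. Equation (\ref{weight}), the identity $\check f(-E)=\overline{\check f(E)}$ and the substitution $E\to-E$ give (\ref{KMS}). Thus (d) applies to the direct sum (\ref{K1}). The flow is
\begin{equation}\label{flowO}
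\sigma_s(O_\alpha(\tau))=g_s'(\tau)^{h}\,O_\alpha(g_s\tau),\qquad
g_s\left(\ell\tanh\tfrac\eta2\right)=\ell\tanh\tfrac{\eta+s}2 .
\end{equation}

We next show that this flow is geometric. Let $\phi_{\rm th}$ be the part of the field that acts on $\FF(\Hth)$. It vanishes for $Q<0$. On $\DD_+=\DD\cap\{Q>0\}$ it is the distribution
\begin{equation}\label{bulk}
\phi_{\rm th}(t,\rho\theta)=\rho^{-(N-1)/2}\sum_\alpha Y_\alpha(\theta)\int_{\tau_-}^{\tau_+}d\tau\,B_{h_\alpha}(\tau_-,\tau_+;\tau)\,O_\alpha(\tau).
\end{equation}
Let $\gamma_s$ act on $\DD_+$ by $\tau_\pm\mapsto g_s\tau_\pm$ at fixed $\theta$, and let $\rho_s$ be the new radius. The metric is
\[
ds^2=\rho^2\left[-\frac{4\,d\tau_+d\tau_-}{(\tau_+-\tau_-)^2}+ds_\Sigma^2\right].
\]
The map $g_s$ is a M\"obius transformation, so $g_s\tau-g_s\tau'=\sqrt{g_s'(\tau)g_s'(\tau')}\,(\tau-\tau')$. Hence $\gamma_s$ preserves the bracket, and it is conformal with factor $\rho_s/\rho$. The same identity shows that applying $g_s$ to all three arguments multiplies $B_h$ by $g_s'(\tau)^{h-1}$. Inserting (\ref{flowO}) in (\ref{bulk}) and changing the integration variable to $g_s\tau$ gives
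\begin{equation}\label{geometric}
\sigma_s(\phi_{\rm th}(X))=(\rho_s/\rho)^{(p+q-2)/2}\,\phi_{\rm th}(\gamma_sX).
\end{equation}
This is the conformal transformation law of a scalar field. The generator of $\gamma_s$ is
\[
\xi=\frac{\ell^2-t^2-Q}{2\ell}\,\partial_t-\frac t\ell\,\mathbf x\cdot\nabla .
\]

As in \cite{MR}, the inverse temperature along an orbit is $2\pi$ times the proper time per unit $s$. Therefore
\begin{equation}\label{localT}
T(X)=\frac1{2\pi\sqrt{-\xi^2}}=\frac{\ell}{\pi\sqrt{[(\ell-t)^2-\rho^2]\,[(\ell+t)^2-\rho^2]}} .
\end{equation}
The static observer follows the orbit $\mathbf x=0$, on which the flow is (\ref{flowO}). At $t=0$ this gives $T=1/(\pi\ell)$.

The orbit through $(t,\rho)=(0,\rho_0)$ is a hyperbola with the same endpoints. Its acceleration is $a=2\rho_0/(\ell^2-\rho_0^2)$, and its proper lifetime $\mathcal T$ satisfies $a\ell=\sinh(a\mathcal T/2)$. Hence $\rho_0/\ell=\tanh(a\mathcal T/4)$, while (\ref{localT}) gives $T=a\ell/(2\pi\rho_0)$ at $t=0$. This completes the proof of the main result.

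\begin{theorem}\label{temperature}
Let $m=0$ and $p,q\geq2$. The algebra $\mathcal R_{\rm th}$ in (\ref{main}) is a type III$_1$ factor, and $\Omega_{\rm th}$ is cyclic and separating for it. The vacuum is KMS at inverse temperature $2\pi$ for the conformal flow (\ref{geometric}), and its modular group is $\sigma_{-2\pi s}$. On an orbit with acceleration $a$ and proper lifetime $\mathcal T$, the temperature at the midpoint is
\begin{equation}\label{final}
T=\frac a{2\pi}\coth\frac{a\mathcal T}4 .
\end{equation}
For the static observer it is $T_D=2/(\pi\mathcal T)$.
\end{theorem}

Equation (\ref{final}) has the same form as the Minkowski formula of \cite{MR}. As $\mathcal T\to\infty$ it tends to the Unruh temperature of Theorem \ref{wedges}.

\section{Thermal diamonds and metamaterials}

We model a metamaterial by the scalar equation for its extraordinary wave, without loss or dispersion, as in \cite{SN,SBF}. Let $\varepsilon_\parallel$ be the permittivity along the optical axis and $\varepsilon_\perp$ the transverse one. The dispersion relation is \cite{Poddubny}
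\begin{equation}\label{dispersion}
\omega^2=\frac{k_\parallel^2}{\varepsilon_\perp}+\frac{k_\perp^2}{\varepsilon_\parallel}.
\end{equation}
When the permittivities have opposite signs, rescaling the coordinates gives (\ref{KG}) with $m=0$. The surface $Q=0$ is then the resonance cone of the medium, with its apex at the observer.

If $\varepsilon_\perp<0<\varepsilon_\parallel$, the isofrequency surface has one sheet and $(p,q)=(2,2)$. Theorem \ref{temperature} gives a diamond temperature, and its value does not depend on the permittivities.

If $\varepsilon_\parallel<0<\varepsilon_\perp$, the surface has two sheets and $(p,q)=(3,1)$. By Theorem \ref{factor}, the vacuum of the diamond is pure and has no temperature. According to (\ref{dispersion}), the tensor with a single negative entry displayed in \cite{SBF} belongs to this second class. A Klein medium needs two negative entries.

In the first class, the simplest thermal modes are elementary. The weights $h$ are positive integers. With $Q_+=\max(Q,0)$, the lowest weight vectors for $j_y=h$ are the real and imaginary parts of
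\begin{equation}\label{explicit}
v_h=e^{-Q/2}\,Q_+^{\,h-1/2}\,(y_1+iy_2)^{-h}.
\end{equation}
This can be checked directly. The function $e^{Q/2}v_h$ is homogeneous of degree $h-1$ and is annihilated by $A$, so $Lv_h=(h+\frac12)v_h$ and $L_-v_h=0$. The squared norm is $\pi\int_0^\infty dQ\int dx\,Q^{2h-1}e^{-Q}(Q+x^2)^{-h}$, which is finite.

Following \cite{SuRalph}, consider a two-level detector with the time dependent gap $2\ell E/(\ell^2-t^2)$. Its gap with respect to $\eta$ is the constant $E$. Let it couple to $\tilde O_\alpha(\eta)$ with strength $\lambda$. By (\ref{twopoint}), its excitation rate per unit $\eta$ is, to lowest order,
\begin{equation}\label{Planck}
2\pi\lambda^2w_h(-E)=2\pi\lambda^2\,\frac{E\prod_{j=1}^{h-1}(E^2+j^2)}{e^{2\pi E}-1}.
\end{equation}
The exponent $2\pi E$ is the instantaneous gap divided by the temperature (\ref{localT}). Every thermal partial wave therefore has a Planck factor at the same temperature.

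The spatial profile of the probe matters. Let $g\in C_c^\infty$ be a real profile supported in $|\mathbf x|<\epsilon$, with $\int g\neq0$. The spectral density of the smeared field is $\frac12\int dk_x\,d\varphi\,|\hat g|^2$, taken over the isofrequency surface with azimuth $\varphi$. It has a positive limit as $\omega\to0$. For $\omega\epsilon\leq1$, the Cauchy--Schwarz inequality and (\ref{Jbound}) bound the part due to $\Hth$:
\[
\frac12\sum_\alpha\left|\int_0^\epsilon d\rho\,\sqrt\rho\,J_{\nu_\alpha}(\omega\rho)\,g_\alpha(\rho)\right|^2\leq\frac{\omega\epsilon^3}{3\pi}\,\|g\|^2 .
\]
At low frequency such a probe couples mainly to the pure factor. By contrast, a probe with an angular profile $Y_\alpha$, which extends along the resonance cone, couples only to the thermal factor.

\section{Concluding remarks}

We have determined the vacuum state of a diamond for a free scalar field in every flat signature with several times. Unique continuation places part of the field entirely within the diamond, and the vacuum is pure on that part. The rest consists of the discrete family of partial waves that avoid the cone $Q<0$. For a massless field these waves are thermal for the conformal flow, with the temperature (\ref{final}). They exist exactly when $q\geq2$.

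The results concern the ground state for a chosen time, and diamonds whose two endpoints are at the same position in that frame. We have not treated other diamonds, including the bounded domains given the same name in conformal geometry \cite{CG}. For $m>0$, Theorem \ref{factor} reduces the Klein problem to the Minkowski one, and we make no claim that the flow is geometric. Real metamaterials also have loss, dispersion and a finite cell size, which a quantitative experimental proposal would have to include.

\begin{thebibliography}{99}

\bibitem{SN} I. I. Smolyaninov and E. E. Narimanov, Phys. Rev. Lett. \textbf{105}, 067402 (2010).

\bibitem{Smolyaninov} I. I. Smolyaninov, Opt. Lett. \textbf{44}, 2224 (2019).

\bibitem{BW} J. J. Bisognano and E. H. Wichmann, J. Math. Phys. \textbf{16}, 985 (1975).

\bibitem{Unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).

\bibitem{HL} P. D. Hislop and R. Longo, Commun. Math. Phys. \textbf{84}, 71 (1982).

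\bibitem{LM} R. Longo and G. Morsella, \emph{The massless modular Hamiltonian}, arXiv:2012.00565.

\bibitem{MR} P. Martinetti and C. Rovelli, Class. Quantum Grav. \textbf{20}, 4919 (2003).

\bibitem{SBF} R. M. Santos, L. C. T. Brito and C. Filgueiras, \emph{Diamonds in Klein geometry}, arXiv:2312.06611.

\bibitem{UW} W. G. Unruh and N. Weiss, Phys. Rev. D \textbf{29}, 1656 (1984).

\bibitem{CHM} B. Chen, Z. Hu and X.-C. Mao, \emph{QFT in Klein space}, arXiv:2505.16436; \emph{Quantum field theory in flat spacetime with multiple time directions}, arXiv:2506.21994.

\bibitem{CW} W. Craig and S. Weinstein, Proc. R. Soc. A \textbf{465}, 3023 (2009), arXiv:0812.0210.

\bibitem{KO} T. Kobayashi and B. {\O}rsted, \emph{Analysis on the minimal representation of $O(p,q)$}, II and III, arXiv:math/0111085 and arXiv:math/0111086.

\bibitem{RS} R. S. Strichartz, J. Funct. Anal. \textbf{12}, 341 (1973); S. Rallis and G. Schiffmann, Bull. Amer. Math. Soc. \textbf{83}, 267 (1977); R. Howe, J. Funct. Anal. \textbf{32}, 297 (1979).

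\bibitem{HKLL} A. Hamilton, D. Kabat, G. Lifschytz and D. A. Lowe, Phys. Rev. D \textbf{73}, 086003 (2006).

\bibitem{Arzano} M. Arzano, \emph{Conformal quantum mechanics of causal diamonds}, JHEP \textbf{05}, 072 (2020).

\bibitem{HV} M. Huerta and G. van der Velde, arXiv:2301.00294.

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, 1990).

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed. (Springer, 1997).

\bibitem{Connes} A. Connes, Ann. Sci. \'Ecole Norm. Sup. \textbf{6}, 133 (1973).

\bibitem{Repka} J. Repka, Amer. J. Math. \textbf{100}, 747 (1978).

\bibitem{GK} W. Groenevelt and E. Koelink, \emph{Meixner functions and polynomials related to Lie algebra representations}, J. Phys. A \textbf{35}, 65 (2002), arXiv:math/0109201. Their label $k$ is half our weight, and we exchange the roles of the two factors.

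\bibitem{Poddubny} A. Poddubny, I. Iorsh, P. Belov and Y. Kivshar, Nat. Photonics \textbf{7}, 948 (2013).

\bibitem{SuRalph} D. Su and T. C. Ralph, Phys. Rev. D \textbf{93}, 044023 (2016).

\bibitem{CG} A. Chalumeau and B. Galiay, \emph{Proper almost-homogeneous domains of the Einstein universe}, arXiv:2407.18577.

\end{thebibliography}

\end{document}
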